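\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{eg}{Example}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\al{\alpha}
\newcommand\si{\sigma}
\newcommand\ka{\kappa}
\newcommand\vn{\varnothing}
\newcommand\ps{\mathsf p}
\newcommand\E{\mathcal E}
\newcommand\F{\mathcal F}
\newcommand\sss{\mathfrak S}
\newcommand\aaa{\mathfrak A}
\newcommand\bspn[1]{\overline{\langle#1\rangle}}
\newcommand\bspe[1]{\overline{\chi(#1)}}
\newcommand\sodd{\sum_{j\text{ odd}}}
\DeclareMathOperator\ch{ch}

\begin{document}

\title{Short relations between rows of decomposition matrices for the double covers of the symmetric and alternating groups}
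\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fayers and McDowell classified the spin characters of the symmetric group whose $2$-modular reduction is a multiple of the Brauer character of one Specht module. We expand the reduction of every irreducible spin character in Specht characters, with the number of terms bounded by a function of the distance from their family, and we determine exactly when two terms suffice. We also classify the pairs of irreducible characters of the alternating group with proportional $3$-modular reductions. With earlier work, this finishes the classification of proportional rows of the decomposition matrices of both double covers in every characteristic.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Modulo $2$, a spin character of a double cover $\hat\sss_n$ of the symmetric group becomes a linear combination of Brauer characters of Specht modules, and one can ask how many of these are needed. Fayers and McDowell \cite{FM1} found the spin characters for which one is enough. In this paper we give an upper bound for every spin character, and find those for which two are enough.

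Write $\chi(\la)$ for the irreducible character of $\sss_n$ labelled by a partition $\la$, and $\langle\al\rangle$ for an irreducible spin character labelled by a strict partition $\al$. A bar denotes modular reduction. As in \cite{FM1}, irreducible characters which are not spin characters are called \emph{linear}. In characteristic $2$, let $N(\al)$ be the least number of Brauer characters $\bspe\la$ whose $\mathbb C$-span contains $\bspn\al$.

We encode $\al$ by integers $m,k\ge0$ and $c$, and partitions $\mu,\nu,\si$, as follows:
\begin{itemize}
\item the parts of $\al$ divisible by $4$ are $4(\mu_i+m+1-i)$ for $1\le i\le m$, where $l(\mu)\le m$;
\item the parts congruent to $2$ modulo $4$ are $4(\nu_i+k-i)+2$ for $1\le i\le k$, where $l(\nu)\le k$;
\item $\{j\ge0\mid4j+3\in\al\}\cup\{j<0\mid-4j-3\notin\al\}=\{\si_i-i+c\mid i\ge1\}$.
\end{itemize}
We call $d(\al)=|\si|+|\mu|+|\nu|$ the \emph{slack} of $\al$. The partitions of slack $0$ are the $4$-stepped-and-semicongruent partitions of \cite{FM1}.

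\begin{thm}\label{main}
Let $\al$ be a strict partition.
\begin{enumerate}
\item[(i)] $N(\al)$ is at most the number of triples of partitions of total size $d(\al)$.
\item[(ii)] $N(\al)=1$ if and only if $d(\al)=0$.
\item[(iii)] $N(\al)\le2$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] each of $\si,\mu,\nu$ is $\vn$ or $(1)$, and at least one of them is $\vn$;
\item[(b)] $\al$ has no even parts, and $|\si|=2$.
\end{enumerate}
\item[(iv)] $|\si|$ is bounded above by a function of $N(\al)$.
\end{enumerate}
\end{thm}

Part (i) comes from an explicit expansion with integer coefficients (Theorem~\ref{expansion}). Part (ii), together with the case $d(\al)=0$ of that expansion, is the main theorem of \cite{FM1}; our proof does not use that paper. We do not determine $N(\al)$ when it exceeds $2$, and we have not proved the analogue of (iv) for $\mu$ and $\nu$.

The same method answers the proportionality question for the alternating group $\aaa_n$ in characteristic $3$. Here $3$-quotients are read from an abacus display whose number of beads is divisible by $3$.

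\begin{thm}\label{alt}
Let $\chi$ and $\psi$ be distinct irreducible characters of $\aaa_n$. Their $3$-modular reductions are proportional if and only if one of the following holds.
\begin{enumerate}
\item[(i)] $\chi$ and $\psi$ are the two constituents of the restriction of $\chi(\la)$, where $\la$ is self-conjugate and has a diagonal hook length divisible by $3$.
\item[(ii)] In some order, $\chi$ and $\psi$ are constituents of the restrictions of $\chi(\la)$ and $\chi(\xi)$, where $\la$ and $\xi$ have the same self-conjugate $3$-core, and have $3$-quotients
\[
\bigl((1),\,(l^l),\,\vn\bigr)\qquad\text{and}\qquad\bigl(\vn,\,(l^l)+(1),\,\vn\bigr)
\]
for some $l\ge0$.
\end{enumerate}
In both cases the reductions are equal.
\end{thm}

Along the way we obtain the following. It is best possible, because the $p$ characters in a block of weight $1$ have linearly dependent reductions.

\begin{thm}\label{indep}
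Any $p-1$ rows of the decomposition matrix of $\sss_n$ in characteristic $p$ are linearly independent.
\end{thm}

\subsection{Discussion of earlier work}

Wildon \cite{W} showed that the rows of the decomposition matrix of $\sss_n$ are distinct, except for conjugate partitions when $p=2$. McDowell \cite{McD} found all repeated rows for $\aaa_n$, and all repeated spin rows for $\hat\sss_n$ and $\hat\aaa_n$, when $p\ne3$. For $p=3$ he exhibited two infinite families of further examples for $\aaa_n$. Spin and linear characters can be proportional only when $p=2$, which is the subject of \cite{FM1}.

In a recent paper \cite{FM2}, Fayers and McDowell record that the proportionality problem for both double covers had been solved for $p\ne3$, and they solve it for spin characters when $p=3$. The case left over is that of two linear characters of $\hat\aaa_n$ with $p=3$. To our knowledge this was open, and Theorem~\ref{alt} settles it.

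Our approach is to turn Brauer characters into products of symmetric functions, and then to use unique factorisation. The translation itself is not new: it is the passage between realisations of the basic representation of an affine Lie algebra. For Schur functions see \cite{ANY,LL}, and for $Q$-functions see \cite{IMNY,AMY}. Proposition~\ref{dict} is a character-theoretic form of the latter, and in RoCK blocks it corresponds to Fayers's formula \cite[Theorem 5.3]{F}. We prove it in the form we need. The case $\mu=\nu=\vn$ of Proposition~\ref{Pprod} was derived in \cite[\S5.2]{FM1} from the main theorem of that paper.

\subsection{Description of the labelling partitions}

The slack of $\al$ is the number of moves needed to reach a $4$-stepped-and-semicongruent partition. A move either deletes the two parts $3$ and $1$, or lowers a part by $4$, keeping the parts positive and distinct. The numbers $|\si|$, $|\nu|$ and $|\mu|$ count the moves made among the odd parts, the parts congruent to $2$ modulo $4$, and the parts divisible by $4$, respectively.

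\begin{eg}
The partitions $(8)$ and $(8,6)$ satisfy condition (a) of Theorem~\ref{main}(iii), and $(7,1)$ satisfies condition (b). In characteristic $2$,
\[
\bspn8=\bspe{5,3}-\bspe{6,2},\qquad
\bspn{8,6}=2\,\bspe{8,1^6}+2\,\bspe{4^3,2},\qquad
\bspn{7,1}=\bspe{4,2,1^2}-2\,\bspe{6,1^2}.
\]
Taking the empty core and $l=2$ in Theorem~\ref{alt}(ii) shows that $\chi(5,4^2,1^2)$ and $\chi(8,3,2,1^2)$, both of degree $100100$, agree on the $3$-regular classes of $\aaa_{15}$.
\end{eg}

\subsection{Structure of paper}

Background is given in \S\ref{sec:back}. In \S\ref{sec:first} we collect facts on factorisation and prove Theorem~\ref{indep}. The expansion and the ``if'' parts of Theorem~\ref{main} are proved in \S\ref{sec:if}, and the remaining parts in \S\ref{sec:onlyif}. The proof of Theorem~\ref{alt} is in \S\ref{sec:alt}, which can be read directly after \S\ref{sec:first}.

\section{Background}\label{sec:back}

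\subsection{Symmetric functions}

We follow \cite{Mac}. Let $\La=\mathbb C[\ps_1,\ps_2,\dots]$ be the ring of symmetric functions, where the $\ps_j$ are the power sums, and let $\Gamma=\mathbb C[\ps_1,\ps_3,\dots]$. Write $\partial_j=\partial/\partial\ps_j$ and $\dot f=\partial_1f$. Let $\bar f\in\Gamma$ be obtained from $f$ by setting the even power sums to zero.

We write $f[X]$ for $f$ evaluated in an alphabet $X$, and $\La[X]$ for the corresponding copy of $\La$. Linear combinations of alphabets are defined by $\ps_j[aX+bY]=a\ps_j[X]+b\ps_j[Y]$. In particular, the Schur functions satisfy $s_\la[-X]=(-1)^{|\la|}s_{\la'}[X]$.

Define operators on $\La$ and on $\Gamma$, respectively, by
\begin{align*}
S(z)=\sum_iS_iz^i&=\exp\Bigl(\sum_j\ps_jz^j/j\Bigr)\exp\Bigl(-\sum_j\partial_jz^{-j}\Bigr),\\
B(z)=\sum_iB_iz^i&=\exp\Bigl(2\sodd\ps_jz^j/j\Bigr)\exp\Bigl(-\sodd\partial_jz^{-j}\Bigr).
\end{align*}
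Then $s_\la=S_{\la_1}\cdots S_{\la_{l(\la)}}1$ and $Q_\al=2^{l(\al)}P_\al=B_{\al_1}\cdots B_{\al_{l(\al)}}1$. The $P_\al$ form a basis of $\Gamma$. We have \cite{Jing}
\begin{equation}\label{cliff}
B_iB_j+B_jB_i=2(-1)^i\delta_{i,-j},\qquad B_01=1,\qquad B_i1=0\quad(i<0),
\end{equation}
and $[\ps_j,B_i]=B_{i+j}$ for odd $j$.

\subsection{Characters}

Under the Frobenius map, reduction of characters of $\sss_n$ modulo $p$ becomes reduction modulo the ideal $(\ps_p,\ps_{2p},\dots)$.

For $p=2$ and a Brauer character $\phi$ of $\hat\sss_n$, put $\ch\phi=\sum_\rho z_\rho^{-1}\phi(g_\rho)\ps_\rho$. Here $\rho$ runs over the partitions of $n$ into odd parts, and $g_\rho$ is an element of odd order with cycle type $\rho$. Then $\ch\bspe\la=\bar s_\la$.

Let $\zeta=e^{\pi\mathrm i/4}$. For odd $j$ put $\epsilon_j=\zeta^j+\zeta^{-j}=\pm\sqrt2$, and let $\vartheta$ be the automorphism of $\Gamma$ with $\ps_j\mapsto\ps_j/\epsilon_j$. Schur's character formula \cite[Chapter 8]{HH} gives
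\begin{equation}\label{schur}
\ch\bspn\al=2^{-(l(\al)+\varepsilon)/2}\,\vartheta(Q_\al),
\end{equation}
where $\varepsilon\in\{0,1\}$ is the parity of the number of even parts of $\al$. The signs of the $\epsilon_j$ appear because Schur's formula uses the lifts on which the basic spin character is positive. On the odd-order lift of a $j$-cycle, that character has the sign of $\prod_{i=1}^{(j-1)/2}\cos(2\pi i/j)$, which is the sign of $\epsilon_j$.

\subsection{The abacus and the Fock space}\label{fock}

We recall the boson--fermion correspondence \cite[Lectures 5 and 6]{KR}. Let $\F=\bigoplus_{c\in\mathbb Z}\La q^c$, and identify $s_\la q^c$ with the set of beads $\{\la_i-i+c\mid i\ge1\}$. We call $c$ the \emph{charge}. The operators $\psi_i$ and $\psi_i^*$ insert and delete a bead at position $i$, with the sign $(-1)^b$, where $b$ is the number of beads at larger positions. We have
\[
\ps_j=\sum_i\psi_{i+j}\psi_i^*,\quad j\partial_j=\sum_i\psi_{i-j}\psi_i^*,\quad[\ps_j,\psi_i]=\psi_{i+j},\quad[\ps_j,\psi_i^*]=-\psi_{i-j}^*.
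\]
In charge $c$ we have $\sum_i\psi_iz^i=z^cqS(z)$, and in charge $0$ we have
\begin{equation}\label{bilin}
\sum_{a,b}\psi_a\psi_b^*z^aw^{-b}=\frac w{z-w}\exp\Bigl(\sum_j\ps_j(z^j-w^j)/j\Bigr)\exp\Bigl(-\sum_j\partial_j(z^{-j}-w^{-j})\Bigr).
\end{equation}

Sorting the positions onto $p$ runners identifies $\F$ with the graded tensor power $\F^{\otimes p}$, so that $\psi_{pj+i}$ and $\psi_{pj+i}^*$ become $\psi_j$ and $\psi_j^*$ on the $i$th factor. Use the alphabet $X_i$ for that factor. The charges $c_0,\dots,c_{p-1}$ of the runners determine the $p$-core of $\la$. If we normalise signs so that $p$-cores correspond to $1$, then $s_\la$ corresponds to
\begin{equation}\label{quot}
\delta(\la)\,s_{\la^0}[X_0]\cdots s_{\la^{p-1}}[X_{p-1}].
\end{equation}
Here $(\la^0,\dots,\la^{p-1})$ is the $p$-quotient. The sign $\delta(\la)$ is $-1$ raised to the total leg length of the rim $p$-hooks removed to reach the core. Multiplication by $\ps_{pj}$ becomes multiplication by $\ps_j[X_0+\dots+X_{p-1}]$.

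Hence $\La/(\ps_p,\ps_{2p},\dots)$ is a direct sum, indexed by the $p$-cores, of copies of
\[
R_p=\bigl(\La[X_0]\otimes\dots\otimes\La[X_{p-1}]\bigr)/(X_0+\dots+X_{p-1}=0),
\]
and $\bspe\la$ is represented by \eqref{quot}. The ring $R_p$ is a polynomial ring in the power sums of any $p-1$ of the alphabets.

\subsection{Two runners}

Let $p=2$. For $r\ge0$ put $\ka_r=\ka_{-1-r}=(r,r-1,\dots,1)$, and for $r\in\mathbb Z$ put $\tau_r=s_{\ka_r}$. Let $[r;a,b]$ be the partition whose runners carry the partitions $a$ and $b$ and have charges satisfying $c_1-c_0=r$. It has $2$-core $\ka_r$, and
\[
[-1-r;a,b]=[r;b,a],\qquad[r;a,b]'=[r;b',a'].
\]
Write $X_0=E-X$ and $X_1=E+X$. Inverting \eqref{quot} gives injective linear maps
\begin{equation}\label{Edef}
\E_r\colon\La[E]\otimes\La[X]\to\La,\qquad s_a[E-X]\,s_b[E+X]\mapsto\delta(\la)s_\la\quad\text{for }\la=[r;a,b].
\end{equation}
The map $\E_{-1-r}$ is $\E_r$ composed with $X\mapsto-X$.

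We regard $\La[E]$ as a subring of $\La$ by putting $\ps_j[E]=\frac12\ps_{2j}$. Then $\E_r$ is $\La[E]$-linear. The operator $\partial_{2j}$ corresponds to a multiple of $\partial/\partial\ps_j[E]$, so $\E_r$ maps $\La[X]$ into $\Gamma$. It follows that $\Gamma=\bigoplus_{r\text{ even}}\E_r(\La[X])$, and that
\begin{equation}\label{sbar}
\bar s_\la=(-1)^{|a|}\delta(\la)\,\E_r\bigl((s_as_b)[X]\bigr)\qquad\text{for }\la=[r;a',b].
\end{equation}

\section{First results on Schur functions}\label{sec:first}

The next lemma is known, but we include a proof.

\begin{lemma}\label{irred}
For $\la\ne\vn$, the Schur function $s_\la$ is irreducible in $\La$.
\end{lemma}

\begin{proof}
Use induction on $|\la|$, and regard $\La$ as the polynomial ring in the complete symmetric functions $h_j$. The case $l=l(\la)=1$ is clear, so let $l\ge2$.

In the Jacobi--Trudi matrix, $h_{\la_1+l-1}$ occurs only in the top right corner. The complementary minor is $s_\rho$, where $\rho=(\la_2-1,\dots,\la_l-1)$. In any factorisation of $s_\la$, one factor is free of this variable, and so divides $s_\rho$. So if $s_\la$ is reducible, then by induction $\rho\ne\vn$ and $s_\rho\mid s_\la$. The Desnanot--Jacobi identity then shows that $s_\rho$ divides $s_{(\la_2,\dots,\la_l)}s_{(\la_1,\dots,\la_{l-1})}$. By induction both factors are irreducible, and both have degree larger than $|\rho|$, a contradiction.
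\end{proof}

So a product of Schur functions determines its nonempty factors. Put
\[
L(\rho)=\dot s_\rho/s_\rho,\qquad W(\rho,\pi)=\dot s_\rho s_\pi-s_\rho\dot s_\pi.
\]
Since $\ps_1^{|\rho|}$ occurs in $s_\rho$, we have $\dot s_\rho\ne0$ for $\rho\ne\vn$. Thus $L(\rho)$ has a simple pole along $s_\rho=0$, its derivative $\dot L(\rho)$ has a double pole there, and they have no other poles. This gives the following.

\begin{lemma}\label{logder}
The functions $L(\rho)$ for $\rho\ne\vn$ are linearly independent. If $\rho\ne\pi$, then $W(\rho,\pi)\ne0$ and $\dot L(\rho)\ne\dot L(\pi)$.
\end{lemma}

The first part of the next corollary is the proportional form of Wildon's theorem for $p=2$.

\begin{cory}\label{wildon}
If $\bar s_\la$ and $\bar s_\xi$ are proportional, then $\xi\in\{\la,\la'\}$. If $\la\ne\la'$, then $\overline{\partial_2s_\la}\ne0$.
\end{cory}

\begin{proof}
The first statement follows from \eqref{sbar} and Lemma~\ref{irred}. For the second, let $\la=[r;a',b]$, so that $a\ne b$. Differentiating \eqref{Edef} shows that $\overline{\partial_2s_\la}$ is a nonzero multiple of $\E_r(W(a,b)[X])$.
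\end{proof}

\begin{proof}[Proof of Theorem~\ref{indep}]
We show, by induction on the integer $p\ge1$, that a nontrivial linear relation in $R_p$ between products $\prod_is_{\la^i}[X_i]$ has at least $p$ terms. This is clear for $p=1$, so let $p\ge2$.

The terms cannot all have the same $\la^{p-1}$. Otherwise we could cancel that factor and get a relation in the independent alphabets $X_0,\dots,X_{p-2}$. Let $\rho$ have least size among the partitions $\la^{p-1}$ which occur. Eliminate $X_0$, and take the coefficient of $s_\rho[X_{p-1}]$. The result is a relation in $R_{p-1}$ between exactly those terms with $\la^{p-1}=\rho$. By induction there are at least $p-1$ of these, and there is at least one other term.
\end{proof}

\section{Expanding spin characters in characteristic 2}\label{sec:if}

Fix $\al$, with $m,k,c,\mu,\nu,\si$ as in the introduction. Let $2\eta$ be the partition formed by the even parts of $\al$, so that $l(\eta)=m+k$. Define
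\[
F_\al=P_\eta\cdot s_\si[2E]\in\La.
\]
The second factor is obtained from $s_\si$ by substituting $\ps_{2j}$ for each $\ps_j$.

\subsection{Reduction to symmetric functions}

\begin{propn}\label{dict}
$\ch\bspn\al=\pm2^{\lfloor l(\eta)/2\rfloor}\,\E_{2c}(F_\al[X])$.
\end{propn}

\begin{proof}
For $j\ge1$, let $H_j$ be the coefficient of $z^{2j}$ in
\[
\tfrac14\exp\Bigl(2\sum_{i\text{ odd}}\ps_iz^i/i\Bigr)\exp\Bigl(-2\sum_{i\text{ odd}}\partial_iz^{-i}\Bigr).
\]
Put $w=-z$ in \eqref{bilin}. This is permitted in each nonzero total degree, where the sum is finite on any given vector. We get $H_j=-\frac12\sum_i(-1)^i\psi_{i+2j}\psi_i^*$ in charge $0$. Hence, for even $r$,
\begin{equation}\label{Hact}
H_j\,\E_r(f[X])=\E_r\bigl((\ps_jf)[X]\bigr).
\end{equation}

Next we express $H_j$ in terms of the $B_i$. We have
\[
B(z)B(w)=\frac{z-w}{z+w}\exp\Bigl(2\sum_{i\text{ odd}}\ps_i(z^i+w^i)/i\Bigr)\exp\Bigl(-\sum_{i\text{ odd}}\partial_i(z^{-i}+w^{-i})\Bigr).
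\]
Substitute $(\zeta z,\zeta^{-1}z)$ for $(z,w)$, again in nonzero total degree. Since $\epsilon_i=2/\epsilon_i$, we find that
\[
K_j:=\vartheta^{-1}H_j\vartheta=\frac1{4\mathrm i}\sum_{a+b=2j}\zeta^{a-b}B_aB_b.
\]
By \eqref{cliff},
\begin{equation}\label{comm}
[K_j,B_n]=(-1)^n\sin\bigl(\tfrac\pi2(n+j)\bigr)B_{n+2j}.
\end{equation}

Now define operators on $\Gamma\otimes\F$, for $i\in\mathbb Z$, by
\[
\tilde B_{2i}=(-1)^{i(i-1)/2}B_i\otimes(-1)^{\text{charge}},\quad
\tilde B_{4i+3}=(-1)^i\sqrt2\,(1\otimes\psi_i),\quad
\tilde B_{-4i-3}=-(-1)^i\sqrt2\,(1\otimes\psi_i^*).
\]
They satisfy \eqref{cliff}, with $1\otimes1$ in place of $1$. So there is a linear map $\Theta\colon\Gamma\to\Gamma\otimes\F$ with $\Theta(1)=1\otimes1$ and $\Theta B_n=\tilde B_n\Theta$ for all $n$. It satisfies
\begin{equation}\label{Theta}
\Theta\bigl(2^{-l(\al)/2}Q_\al\bigr)=\pm2^{-l(\eta)/2}Q_\eta\otimes s_\si q^c,
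\end{equation}
and so is bijective.

Let $D_j=\ps_j\otimes1$ for odd $j$, and $D_j=1\otimes\ps_{j/2}$ for even $j$. The commutators recalled in \S\ref{sec:back} give the following.
\begin{itemize}
\item For odd $j$, we have $[D_j,\tilde B_{2i}]=(-1)^{i+(j-1)/2}\tilde B_{2i+2j}$, and $D_j$ commutes with $\tilde B_n$ for odd $n$.
\item For even $j$ and $n\equiv\mp1\pmod4$, we have $[D_j,\tilde B_n]=\pm(-1)^{j/2}\tilde B_{n+2j}$, and $D_j$ commutes with $\tilde B_n$ for even $n$.
\end{itemize}
These are the relations \eqref{comm}. Hence $A=\Theta^{-1}D_j\Theta-K_j$ commutes with every $B_n$. So $A1$ is killed by all $B_n$ with $n<0$, which makes it a constant. Its constant term is zero, so $A1=0$ and therefore $A=0$.

Let $\gamma$ be the strict partition with the same $c$ as $\al$, with no even parts and with $\si=\vn$. This is the $4$-bar-core of $\al$. Regard $F_\al$ as a polynomial in $\ps_1,\ps_2,\dots$. Then \eqref{Theta} and $A=0$ give
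\[
2^{-l(\al)/2}Q_\al=\pm2^{l(\eta)/2}\,F_\al(K_1,K_2,\dots)\,2^{-l(\gamma)/2}Q_\gamma.
\]
By \cite[Theorems 4.1 and 5.2]{BO}, the character $\langle\gamma\rangle$ lies in the $2$-block of weight $0$ with core $\ka_{2c}$, and its reduction is irreducible. So $\ch\bspn\gamma=\tau_{2c}=\E_{2c}(1)$. Now apply $\vartheta$, and use \eqref{schur} and \eqref{Hact}.
\end{proof}

Comparing with \eqref{sbar}, and discarding characters outside the block, we obtain the following.

\begin{cory}\label{rank}
$N(\al)$ is the least number of products $s_\la s_\xi$ whose span contains $F_\al$.
\end{cory}

\subsection{Schur $P$-functions as sums of products}

Take a further alphabet $Y$. For $r,t\in\mathbb Z$ define a linear map
\[
\E_{r,t}\colon f[E]\,g[X]\,h[Y]\longmapsto f[E]\;\E_r(g[X])\;\E_t(h[X])\in\La.
\]
Let $S_i^+$ be the operator $S_i$ acting in the alphabet $X+Y$, with $X-Y$ held fixed. Define $S_i^-$ in the same way with $X+Y$ and $X-Y$ interchanged.

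\begin{lemma}\label{step}
Let $n>0$ and $G\in\La[X]\otimes\La[Y]$. Then, with signs independent of $G$,
\[
B_n\E_{r,t}(G)=
\begin{cases}
\pm2\,\E_{r+1,t+1}\bigl(S^+_{(n-r-t-2)/2}G\bigr)&\text{if }n\equiv r+t\pmod2,\\[2pt]
\pm2\,\E_{r+1,t-1}\bigl(S^-_{(n-r+t-1)/2}G\bigr)&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
For $f\in\Gamma$ put $\Psi(z)f=\sum_i(\Psi_if)z^i=\overline{S(z)f}$. For $f,g\in\Gamma$ we have $B(z)(fg)=\Psi(z)f\cdot\Psi(z)g$. On the other hand $\Psi(z)f\cdot\Psi(-z)g$ contains no positive power of $z$, because the two exponential factors cancel. So for $n>0$,
\begin{equation}\label{half}
B_n(fg)=2\sum_j\Psi_{n-j}f\cdot\Psi_jg,
\end{equation}
where the sum may be taken either over all even $j$ or over all odd $j$.

Now split $\sum_i\psi_iz^i=z^{c_0+c_1}qS(z)$ into its odd and even parts. These act on runner $1$ as $\pm z^{2c_1+1}S(z^2)$ and on runner $0$ as $\pm z^{2c_0}S(z^2)$, each raising the charge of its runner by $1$. Setting $E=0$, we get for $h\in\La[X]$
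\[
\Psi(z)\E_r(h)=\pm z^{r+1}\E_{r+1}\bigl(C_+(z^2)h\bigr)\pm z^{-r}\E_{r-1}\bigl(C_-(z^2)h\bigr),
\]
where
\[
C_\pm(z)=\exp\Bigl(\pm\sum_j\ps_j[X]z^j/j\Bigr)\exp\Bigl(\mp\frac12\sum_jz^{-j}\frac\partial{\partial\ps_j[X]}\Bigr).
\]
The two summands involve powers of $z$ of opposite parities. The product of $C_+(z)$ in the alphabet $X$ with $C_\pm(z)$ in the alphabet $Y$ is $\sum_iS_i^\pm z^i$. The lemma follows from \eqref{half}, on taking the terms with $n-j\equiv r+1\pmod2$.
\end{proof}

\begin{propn}\label{Pprod}
$P_\eta=\pm\E_{m+k,m-k}\bigl(s_\mu[X+Y]\,s_\nu[X-Y]\bigr)$.
\end{propn}

\begin{proof}
Start from $1=\E_{0,0}(1)$, and apply $\frac12B_n$ for the parts $n$ of $\eta$ in increasing order. After $m'$ even parts and $k'$ odd parts we have $(r,t)=(m'+k',m'-k')$. By Lemma~\ref{step}, the next part $n$ contributes $S^+_{n/2-m'-1}$ if it is even, and $S^-_{(n-1)/2-k'}$ if it is odd. These subscripts are $\mu_m,\dots,\mu_1$ and $\nu_k,\dots,\nu_1$ respectively.
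\end{proof}

\subsection{The expansion}

Define integers $n(\rho)$, for triples of partitions $\rho=(\rho^0,\rho^1,\rho^2)$ of total size $d(\al)$, by
\[
s_\si[Z_0+Z_1]\,s_\mu[Z_2-Z_0]\,s_\nu[Z_1-Z_2]=\sum_\rho n(\rho)\,s_{\rho^0}[Z_0]\,s_{\rho^1}[Z_1]\,s_{\rho^2}[Z_2].
\]
Put $a_\rho=[m+k;\rho^0,\rho^1]$, $b_\rho=[m-k;\vn,\rho^2]$ and $\la_\rho=[2c;a_\rho',b_\rho]$.

\begin{thm}\label{expansion}
In characteristic $2$,
\[
\bspn\al=\pm2^{\lfloor(m+k)/2\rfloor}\sum_\rho\delta(a_\rho)\delta(b_\rho)\delta(\la_\rho)\,n(\rho)\,\bspe{\la_\rho}.
\]
\end{thm}

\begin{proof}
By Proposition~\ref{Pprod},
\begin{equation}\label{Falpha}
F_\al=\pm\E_{m+k,m-k}\bigl(s_\si[2E]\,s_\mu[X+Y]\,s_\nu[X-Y]\bigr).
\end{equation}
Taking $Z_0=E-X$, $Z_1=E+X$ and $Z_2=E+Y$, and using \eqref{Edef}, gives
\[
F_\al=\pm\sum_\rho\delta(a_\rho)\delta(b_\rho)\,n(\rho)\,s_{a_\rho}s_{b_\rho}.
\]
Now apply Proposition~\ref{dict} and \eqref{sbar}. The parity of $|a_\rho|$ does not depend on $\rho$.
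\end{proof}

This proves Theorem~\ref{main}(i), and hence the ``if'' part of (ii). From now on write $e=\ps_1[E]$, $x=\ps_1[X]$ and $y=\ps_1[Y]$.

\begin{proof}[Proof of the ``if'' part of Theorem~\ref{main}(iii)]
By \eqref{Edef}, the map $\E_{r,t}$ sends a product of distinct members of $\{e-x,\,e+x,\,e-y,\,e+y\}$ to a product of two Schur functions, up to sign. So in case (a) the result follows from Corollary~\ref{rank}, equation \eqref{Falpha} and the identities
\begin{align*}
2e&=(e+x)+(e-x),&2e(x\pm y)&=(e+x)(e\pm y)-(e-x)(e\mp y),\\
x\pm y&=(e+x)-(e\mp y),&x^2-y^2&=(e+y)(e-y)-(e+x)(e-x).
\end{align*}
In case (b), $F_\al$ is either $s_{(2)}^2-2s_{(3,1)}$ or $s_{(1^2)}^2-2s_{(2,1^2)}$.
\end{proof}

\section{Few linear characters implies small slack}\label{sec:onlyif}

\subsection{Some Schur $P$-functions}

We say that $P_\eta$ has \emph{type} $(\mu,\nu)$ if these are the partitions attached to $2\eta$.

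\begin{lemma}\label{small}
Let $r\ge t\ge0$. The following statements hold up to nonzero scalars.
\begin{enumerate}
\item[(i)] $\tau_r\tau_t$ is a $P$-function of type $(\vn,\vn)$.
\item[(ii)] $\E_{r,t}(x+y)$ is a $P$-function with $|\mu|+|\nu|\le1$. If $r>t$, then $\E_{r,t}(x-y)$ is a different $P$-function with $|\mu|+|\nu|\le1$.
\item[(iii)] If $r>t$, then $\E_{r,t}(x^2-y^2)$ is a $P$-function with $|\mu|,|\nu|\le1$.
\item[(iv)] $\E_{r,r}((x-y)^2)$ is a $P$-function of type $(\vn,\vn)$.
\end{enumerate}
\end{lemma}

\begin{proof}
One of $(r,t)$ and $(r,-1-t)$ has the form $(m+k,m-k)$ with $m,k\ge0$, and $k=0$ only when $r=t$. Replacing $t$ by $-1-t$ just changes the sign of $Y$. So Proposition~\ref{Pprod} gives (i), and it gives (ii) and (iii) when $m\ge1$.

When $m=0$ it still deals with $\E_{k,-k}(x-y)$, which is labelled by a partition with no even parts. For the other two functions, repeat the proof of Proposition~\ref{Pprod} starting from $1=\E_{-1,-1}(1)$. This shows that $\pm\E_{k,-k}((x+y)s_\nu[X-Y])$ is the $P$-function of type $(\vn,\nu)$ labelled by a partition with $k$ odd parts and with $2$ as its only even part. This completes (ii) and (iii).

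For (iv), apply Lemma~\ref{step} with $n=3$ to both sides of $\E_{r-1,r+1}(1)=\E_{r+1,r-1}(1)$. This gives $\E_{r,r}(s_{(2)}[X-Y])=\pm\tau_{r+2}\tau_{r-2}$. The left side equals $\frac12\E_{r,r}((x-y)^2)$, because $\E_{r,r}$ is symmetric in $X$ and $Y$. Now use (i).
\end{proof}

For $r\ge0$ put $u_r=\E_r(x)/\tau_r$. By (ii), the $u_r$ are nonzero and pairwise linearly independent. The degree $2$ part of $\Gamma$ is spanned by $u_0=\frac12\ps_1^2$, so
\begin{equation}\label{notpoly}
u_r\notin\Gamma\qquad\text{for }r\ge1.
\end{equation}

\subsection{Leading terms, and the case of one character}

Grade $\La=\Gamma\otimes\La[E]$ by the degree in $E$. Then $F_\al$ is homogeneous of $E$-degree $|\si|$.

Let $\la=[r;\la^0,\la^1]$ and $\xi=[t;\xi^0,\xi^1]$, with $r,t\ge0$. Then $s_\la s_\xi=\pm\E_{r,t}(\Pi)$, where
\[
\Pi=s_{\la^0}[E-X]\,s_{\la^1}[E+X]\,s_{\xi^0}[E-Y]\,s_{\xi^1}[E+Y].
\]
Let $w$ be the degree of $\Pi$, and let $T=(s_{\la^0}s_{\la^1}s_{\xi^0}s_{\xi^1})[E]$. The component of $\E_{r,t}(\Pi)$ of $E$-degree $w-j$ comes from the part of $\Pi$ of degree $j$ in $X$ and $Y$. In particular, the components of $E$-degrees $w$ and $w-1$ are
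\begin{equation}\label{top}
\tau_r\tau_tT\qquad\text{and}\qquad\tau_r\tau_tT\Bigl(u_r\bigl(L(\la^1)-L(\la^0)\bigr)+u_t\bigl(L(\xi^1)-L(\xi^0)\bigr)\Bigr).
\end{equation}
Here and below, $L$ and $W$ are evaluated in $E$.

The component of $s_\la s_\xi$ of $E$-degree $0$ is $\bar s_\la\bar s_\xi$, which is also nonzero. So if $F_\al$ is a multiple of $s_\la s_\xi$, then $w=|\si|=0$, and $\mu=\nu=\vn$ by Lemma~\ref{small}(i). This proves Theorem~\ref{main}(ii).

\subsection{Bounding $\si$ using the KP equations}

Schur functions are tau functions of the KP hierarchy \cite[Lecture 7]{KR}, \cite{JM}. We need its first two equations. If $U=\log s_\la$ and a subscript $j$ denotes the derivative $j\partial_j$, then
\begin{align}
U_{1111}+6U_{11}^2+3U_{22}-4U_{13}&=0,\label{kp1}\\
U_{1112}+6U_{11}U_{12}+2U_{23}-3U_{14}&=0.\label{kp2}
\end{align}

\begin{proof}[Proof of Theorem~\ref{main}(iv)]
Fix $N$, and suppose $F_\al$ is a linear combination of $N$ products of two Schur functions. Set $\ps_4=\ps_6=\dots=0$ and expand in powers of $\ps_2$.

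By \eqref{kp1}, each coefficient in the expansion of $s_\la$ is a universal differential polynomial, with respect to $\partial_1$ and $\partial_3$, in $\bar s_\la$, $1/\bar s_\la$ and $\overline{\partial_2s_\la}$. So the coefficient of $\ps_2^j$ in the combination is the value of a differential polynomial $A_j$ in $7N$ indeterminates, depending only on $N$ and $j$.

By the Ritt--Raudenbush theorem \cite[Chapter III]{Kol}, the radical differential ideal generated by all the $A_j$ is generated as such by $A_0,\dots,A_J$, for some $J=J(N)$. So if the first $J+1$ coefficients vanish, they all do. But $F_\al$ specialises to a nonzero multiple of $\ps_2^{|\si|}P_\eta$. Hence $|\si|\le J$.
\end{proof}

For the rest of this section we assume that $N(\al)=2$, and we aim to prove (a) or (b) of Theorem~\ref{main}(iii). By Corollary~\ref{rank},
\begin{equation}\label{two}
F_\al=\beta\,s_\la s_\xi+\beta^*s_{\la^*}s_{\xi^*},\qquad\beta\beta^*\ne0,\qquad\{\la,\xi\}\ne\{\la^*,\xi^*\}.
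\end{equation}

\begin{propn}\label{sigma2}
$|\si|\le2$.
\end{propn}

\begin{proof}
Suppose $|\si|\ge3$. Let $U,V,U^*,V^*$ be the logarithms of $s_\la,s_\xi,s_{\la^*},s_{\xi^*}$, and evaluate all their derivatives at $E=0$. By \eqref{two}, the derivatives of $U+V$ and $U^*+V^*$ agree whenever the even subscripts have sum at most $4$. In particular $U_{11}+V_{11}=U^*_{11}+V^*_{11}$, and \eqref{kp1} gives $U_{11}^2+V_{11}^2=(U^*_{11})^2+(V^*_{11})^2$. So we may assume that $U_{11}=U^*_{11}$ and $V_{11}=V^*_{11}$.

As a polynomial in $\ps_1$, the function $\bar s_\la$ has constant leading coefficient, and $U_{11}=-\sum_i(\ps_1-z_i)^{-2}$, summed over its roots. So $U_{11}$ determines $\bar s_\la$ up to a scalar. By Corollary~\ref{wildon} it determines $\la$ up to conjugation. Thus $\la^*\in\{\la,\la'\}$ and $\xi^*\in\{\xi,\xi'\}$, and by symmetry we may assume that $\xi^*=\xi'\ne\xi$.

Conjugating a partition changes the signs of the even power sums in its Schur function. So $V_2^*=-V_2$, and this is nonzero by Corollary~\ref{wildon}. Since $U_2+V_2=U_2^*+V_2^*$, we must have $\la^*=\la'\ne\la$. It follows that $U_2+V_2=0$ and $U_4+V_4=0$.

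Adding the equations \eqref{kp2} for $U$ and $V$ now gives $(V_{11}-U_{11})V_{12}=0$. The rational function $V_2$ is nonzero and tends to $0$ as $\ps_1\to\infty$, so $V_{12}\ne0$. Hence $U_{11}=V_{11}$, and so $\xi\in\{\la,\la'\}$. If $\xi=\la$ then $2V_2=0$, which is false. If $\xi=\la'$ then $\{\la^*,\xi^*\}=\{\la,\xi\}$, contrary to \eqref{two}.
\end{proof}

\subsection{Comparing leading terms}

Conjugating the four partitions in \eqref{two} fixes $P_\eta$ and, up to sign, replaces $\si$ with $\si'$. So we may assume that $\si$ is $\vn$, $(1)$ or $(2)$.

Put $h_+=s_{(2)}[E]$ and $h_-=s_{(1^2)}[E]$, so that $h_++h_-=e^2$ and $\dot h_\pm=e$. We have
\begin{equation}\label{s2}
s_{(2)}[2E]=3h_++h_-=2h_++e^2=3e^2-2h_-.
\end{equation}
This function is irreducible, and it is not proportional to any of $e^2$, $h_+$ and $h_-$.

Use $r,t,w,\Pi,T$ for the first product in \eqref{two}, and starred symbols for the second. We may assume that $r\ge t$, $r^*\ge t^*$ and $w\ge w^*$.

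If $w>w^*$, then $F_\al$ is proportional to $\tau_r\tau_tT$. So $\mu=\nu=\vn$ by Lemma~\ref{small}(i), and $\si\ne(2)$ by the remark after \eqref{s2}. Thus (a) holds.

So assume that $w=w^*$. If $(r,t)\ne(r^*,t^*)$, then $\tau_r\tau_t$ and $\tau_{r^*}\tau_{t^*}$ are different $P$-functions, by Lemmas \ref{irred} and \ref{small}(i). Both then occur in the component of $F_\al$ of $E$-degree $w$, which is impossible. After absorbing signs into $\beta$ and $\beta^*$, we therefore have
\[
F_\al=\E_{r,t}(\beta\Pi+\beta^*\Pi^*).
\]
There are three cases.

\medskip\noindent\textbf{Case 1: $|\si|=w$.}
By \eqref{top}, $P_\eta$ is proportional to $\tau_r\tau_t$, so $\mu=\nu=\vn$. Thus (a) holds unless $\si=(2)$, which we now assume.

Then $w=2$, and up to a scalar $\beta T+\beta^*T^*$ is one of the three expressions in \eqref{s2}. The component of $\E_{r,t}(\Pi)$ of $E$-degree $1$ has the form $\tau_r\tau_te\ell$, where:
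\begin{itemize}
\item if $T=h_\pm$, then $\ell$ is an entry of the list $(-u_r,u_r,-u_t,u_t)$;
\item if $T=e^2$, then $\ell$ is the sum of the entries in two different positions of this list.
\end{itemize}
The same holds for $\Pi^*$, and the components of $E$-degree $1$ must cancel.

Two entries of the list can be proportional only with ratio $\pm1$. A sum of two entries is a nonzero multiple of an entry only if $r=t$, and then the ratio is $\pm2$. So only the expression $2h_++e^2$ can occur. Moreover $r=t$, and the product with leading term $e^2$ is $(e+x)(e+y)$ or $(e-x)(e-y)$.

The vanishing of the component of $E$-degree $0$ now says that
\[
2\tau_r\,\E_r(s_{(2)}[\pm X])+\E_r(x)^2=0.
\]
By Lemma~\ref{irred}, $\tau_r$ divides $\E_r(x)$, so $r=0$ by \eqref{notpoly}. Hence $\eta=\vn$, and (b) holds.

\medskip
In the other two cases $\beta T+\beta^*T^*=0$. By Lemma~\ref{irred}, the four partitions in $\Pi^*$ are then a rearrangement of those in $\Pi$, and $\beta^*=-\beta$.

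\medskip\noindent\textbf{Case 2: $|\si|=w-1$.}
By \eqref{top},
\[
F_\al=\beta\tau_r\tau_t\,T\sum_\rho v_\rho L(\rho),
\]
where $\rho$ runs over the distinct nonempty partitions in $\Pi$, and each $v_\rho$ lies in the span of $u_r$ and $u_t$. So $P_\eta$ lies in the span of $\E_{r,t}(x+y)$ and $\E_{r,t}(x-y)$. The second of these is zero if $r=t$. By Lemma~\ref{small}(ii) we get $|\mu|+|\nu|\le1$, so (a) holds unless $\si=(2)$.

Suppose $\si=(2)$, so that $w=3$. If $T$ is $e^3$ or a single Schur function, then $s_{(2)}[2E]$ is proportional to $\dot T$. But $\dot T$ is a multiple of $e^2$, $h_+$ or $h_-$, so this is impossible.

Otherwise $T=eh_\pm$, and $T\sum_\rho v_\rho L(\rho)=ve^2+v'h_\pm$. Here each of $v$ and $v'$ is a difference of two elements of $\{\pm u_r,\pm u_t\}$. Two nonzero differences of this kind can be proportional only with ratio $\pm1$. But \eqref{s2} requires $v/v'$ to be $\frac12$ or $-\frac32$, a contradiction.

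\medskip\noindent\textbf{Case 3: $|\si|\le w-2$.}
Now the components of $E$-degree $w-1$ also cancel.

\emph{Suppose $r>t$.} Then $u_r$ and $u_t$ are linearly independent, so
\[
L(\la^1)-L(\la^0)=L(\la^{*1})-L(\la^{*0}).
\]
By Lemma~\ref{logder}, either $\la=\la^*$, or else $\la^0=\la^1$ and $\la^{*0}=\la^{*1}$. The same holds for $\xi$ and $\xi^*$. Since $\Pi^*$ is a rearrangement of $\Pi$ and is different from it, there are partitions $\rho\ne\pi$ with
\[
\la=[r;\rho,\rho],\quad\xi=[t;\pi,\pi],\quad\la^*=[r;\pi,\pi],\quad\xi^*=[t;\rho,\rho].
\]
The part of $\Pi-\Pi^*$ of degree $2$ in $X$ and $Y$ is
\[
(x^2-y^2)\,T\bigl(\dot L(\rho)-\dot L(\pi)\bigr).
\]
Its image under $\E_{r,t}$ is nonzero by Lemmas \ref{logder} and \ref{small}(iii), and so is proportional to $F_\al$. Thus $|\mu|,|\nu|\le1$, and $|\si|=w-2=2(|\rho|+|\pi|-1)$ is even.

If $\si=(2)$, then one of $\rho$ and $\pi$ is empty and the other has size $2$. Then $T(\dot L(\rho)-\dot L(\pi))$ is a multiple of $h_\pm-e^2=-h_\mp$, which is impossible. So $\si=\vn$, and (a) holds.

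\emph{Suppose $r=t$.} By Lemma~\ref{logder} and the fact that $\Pi^*$ is a rearrangement of $\Pi$, the multisets $\{\la^i,\xi^i\}$ and $\{\la^{*i},\xi^{*i}\}$ agree for $i=0$ and for $i=1$. So we may assume that
\[
\la^*=[r;\la^0,\xi^1],\qquad\xi^*=[r;\xi^0,\la^1],\qquad\la^0\ne\xi^0,\qquad\la^1\ne\xi^1.
\]
Since $\E_{r,r}$ is symmetric in $X$ and $Y$, we may replace $\Pi-\Pi^*$ with its symmetrisation, which is
\[
\tfrac12\bigl(s_{\la^0}[E-X]s_{\xi^0}[E-Y]-s_{\xi^0}[E-X]s_{\la^0}[E-Y]\bigr)\bigl(s_{\la^1}[E+X]s_{\xi^1}[E+Y]-s_{\xi^1}[E+X]s_{\la^1}[E+Y]\bigr).
\]
The part of this of degree $2$ in $X$ and $Y$ is
\[
-\tfrac12(x-y)^2\,W(\la^0,\xi^0)\,W(\la^1,\xi^1).
\]
Its image is nonzero by Lemmas \ref{logder} and \ref{small}(iv), and so is proportional to $F_\al$. Thus $\mu=\nu=\vn$, and (a) holds unless $\si=(2)$.

If $\si=(2)$, then by irreducibility $s_{(2)}[2E]$ is proportional to a single $W(\rho,\pi)$ with $|\rho|+|\pi|=3$. But each such function is a multiple of $e^2$, $h_+$ or $h_-$, a contradiction.

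\medskip
This completes the proof of Theorem~\ref{main}.

\section{The alternating group in characteristic 3}\label{sec:alt}

\subsection{A relation between four products}

Write $X,Y,Z$ for the alphabets of $R_3$, so that $X+Y+Z=0$. For partitions $a,b,c$ define
\begin{equation}\label{Kdef}
K(a,b,c)=s_{a'}[X]\,s_b[Y]\,s_c[Z]+s_{c'}[X]\,s_{b'}[Y]\,s_a[Z].
\end{equation}
Then $K(a,b,c)=K(c,b',a)$, and we call these two triples \emph{equivalent}.

\begin{propn}\label{four}
Suppose $(a,b,c)$ and $(a^*,b^*,c^*)$ are neither equal nor equivalent. Then $K(a,b,c)$ and $K(a^*,b^*,c^*)$ are proportional if and only if, up to order and equivalence, the triples are $((1),(l^l),\vn)$ and $(\vn,(l^l)+(1),\vn)$ for some $l\ge0$.
\end{propn}

\begin{proof}
Put $g=(l^l)+(1)$. Then
\begin{equation}\label{Kvals}
K((1),(l^l),\vn)=-(s_{(1)}s_{(l^l)})[Y],\qquad K(\vn,g,\vn)=(s_g+s_{g'})[Y].
\end{equation}
By Pieri's rule, the second is $-1$ times the first if $l\ge1$, and $-2$ times the first if $l=0$.

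Conversely, suppose $K(a,b,c)=\beta K(a^*,b^*,c^*)$ with $\beta\ne0$. We may assume that $|a|\ge|c|$, $|a^*|\ge|c^*|$ and $|a|\ge|a^*|$. Eliminating $X$ gives
\[
K(a,b,c)=(-1)^{|a|}s_a[Y+Z]\,s_b[Y]\,s_c[Z]+(-1)^{|c|}s_c[Y+Z]\,s_{b'}[Y]\,s_a[Z].
\]
Up to sign, the part of lowest degree in $Z$ is
\[
\begin{array}{lll}
\text{(I)}&s_c[Z]\,(s_as_b)[Y]&\text{if }|a|>|c|,\\[2pt]
\text{(II)}&s_c[Z]\,\bigl(s_c(s_b+s_{b'})\bigr)[Y]&\text{if }a=c,\\[2pt]
\text{(III)}&s_c[Z]\,(s_as_b)[Y]+s_a[Z]\,(s_cs_{b'})[Y]&\text{if }|a|=|c|\text{ and }a\ne c.
\end{array}
\]

If one triple is of kind (III), then so is the other, and $\{a,c\}=\{a^*,c^*\}$. Passing to an equivalent triple, we get $(a^*,c^*)=(a,c)$, and then $b^*=b$, which is excluded. So neither triple is of kind (III), and $c=c^*$. If both are of kind (II), then $b^*\in\{b,b'\}$, which is also excluded. Hence $|a|>|c|$.

If $a=a^*$ or $b=b^*$, then $|a|=|a^*|$ by comparing degrees. Both triples are then of kind (I), so $s_as_b$ is proportional to $s_{a^*}s_{b^*}$, and the triples are equal. Hence $a\ne a^*$ and $b\ne b^*$.

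Suppose $c\ne\vn$. By \eqref{Kdef}, the irreducible polynomial $s_c[Z]$ divides
\[
s_{c'}[X]\bigl(s_{b'}[Y]s_a[Z]-\beta s_{(b^*)'}[Y]s_{a^*}[Z]\bigr).
\]
It does not divide $s_{c'}[X]$, because $X$ and $Z$ are independent. Taking the coefficient of $s_{b'}[Y]$ in the bracket gives $s_c\mid s_a$. This contradicts Lemma~\ref{irred}, as $|a|>|c|$. So $c=\vn$.

Since $|a|\ge|a^*|$ and $a\ne a^*$, the coefficient of $s_a[Z]$ in $K(a^*,b^*,\vn)$ is zero. In $K(a,b,\vn)$ it is $((-1)^{|a|}s_b+s_{b'})[Y]$. So $b=b'$ and $|a|$ is odd, and our relation becomes
\begin{equation}\label{last}
s_b[Y]\bigl(s_a[Z]-s_a[Y+Z]\bigr)=\beta\bigl((-1)^{|a^*|}s_{a^*}[Y+Z]\,s_{b^*}[Y]+s_{(b^*)'}[Y]\,s_{a^*}[Z]\bigr).
\end{equation}
The left side has degree exactly $|a|-1$ in $Z$.

Suppose $a^*\ne\vn$. Then both triples are of kind (I), and Lemma~\ref{irred} gives $a^*=b$ and $b^*=a$. Let $f$ be obtained from $b$ by removing a node. The coefficient of $s_f[Z]$ on the right of \eqref{last} is $\pm\beta(s_{(1)}s_a)[Y]$, and the left side shows that it is divisible by $s_b[Y]$. Since $b=a^*\ne a$, this forces $b=(1)$, and then $|a|\ge3$. But now the left side of \eqref{last} has degree at least $2$ in $Z$, and the right side has degree at most $1$.

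So $a^*=\vn$. The right side of \eqref{last} is then free of $Z$, so $a=(1)$ and
\[
-s_{(1)}s_b=\beta(s_{b^*}+s_{(b^*)'}).
\]
By Pieri's rule, $b$ has at most two addable nodes, and $b^*$ is obtained by adding one of them. Since $b$ is self-conjugate, $b=(l^l)$ for some $l\ge0$.
\end{proof}

\subsection{Proof of Theorem~\ref{alt}}

We use the standard description of the characters of $\aaa_n$ \cite[\S2.5]{JK}. If $\la\ne\la'$, then $\chi(\la)$ and $\chi(\la')$ have the same irreducible restriction. If $\la=\la'$, the restriction has two constituents, which are conjugate under $\sss_n$. They differ exactly on the elements whose cycle type is given by the diagonal hook lengths of $\la$. This settles the case where $\chi$ and $\psi$ have the same label, and gives (i).

Now let $\chi$ and $\psi$ be labelled by $\la$ and $\xi$, with $\xi\notin\{\la,\la'\}$, and suppose their reductions are proportional. Inducing to $\sss_n$ shows that $\bspe\la+\bspe{\la'}$ is proportional to $\bspe\xi+\bspe{\xi'}$.

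If the $3$-core of $\la$ is not self-conjugate, then $\la$ and $\la'$ lie in different blocks. So $\bspe\la$ is proportional to $\bspe\xi$ or to $\bspe{\xi'}$, contradicting Theorem~\ref{indep}. Hence $\la$ and $\xi$ have the same self-conjugate core.

If $\la$ has $3$-quotient $(a',b,c)$, then $\la'$ has $3$-quotient $(c',b',a)$. Also $\delta(\la')=\delta(\la)$, because the arm and leg lengths of a rim $3$-hook have the same parity. So by \S\ref{fock}, $\bspe\la+\bspe{\la'}$ is represented by $\pm K(a,b,c)$, and similarly for $\xi$. Proposition~\ref{four} now gives (ii).

Conversely, take $\la$ and $\xi$ as in (ii). If $l\ge1$, then neither is self-conjugate. By \eqref{Kvals}, the characters $\chi(\la)$ and $\chi(\xi)$ agree up to a global sign on the $3$-regular classes of $\aaa_n$. Evaluating at the identity shows that the sign is $+$.

If $l=0$, the same argument gives $\chi(\xi)=2\chi(\la)$ on those classes. Here $\la\ne\la'$, while $\xi$ is self-conjugate of weight $1$. So $\xi$ has a unique hook of length $3$, which must lie on the diagonal. By (i), the two constituents of its restriction have the same reduction, and this therefore equals the reduction of the restriction of $\chi(\la)$.\qed

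\end{document}
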